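\documentclass[letterpaper,aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\result}[1]{\medskip\noindent{\bf Result #1.}\ }

\begin{document}

\title{\bf Phases and Patterns in the Fermion Mixing Matrix:\\ exact laws and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first show that $N(N-1)/2+1$ continuous formulae are necessary and sufficient to diagonalize all $N\times N$ hermitian matrices. We then determine how strongly a phase difference $\Delta$ between two mass matrices controls fermion mixing, an effect seen numerically by Couture, Hamzaoui, Lu and Toharia in one three-family ansatz. We allow any number of families, any distinct masses and any independent ensembles with no preferred direction in the plane of the two families involved. If a statement about the mixing has probability $p$, its probability at fixed $\Delta$ is at most $p+\sqrt{p(1-p)}\arccos\sqrt p$. This bound is optimal for every $p$, and the two-angle ansatz attains it. The mean of every $|V_{ij}|^2$ is linear in $\cos\Delta$, and $\Delta$ accounts for at most a fraction $3\pi^4/512$ of its variance. The effect survives with no ansatz at all. For anarchic matrices we obtain the slopes in closed form and prove that all positive moments of $|V_{tb}|$ are monotonic in $|\Delta|$.
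\end{abstract}

\maketitle

\section{Introduction}

The Standard Model leaves the fermion mass matrices arbitrary. Their eigenvalues are mostly well measured, and the mixing matrices $V_{CKM}$ and $V_{PMNS}$ record the misalignment of their eigenvectors. A bottom-up study of flavor therefore faces two questions. How are the eigenvectors written in terms of the matrix elements? Which of these elements matter for the observed angles?

Couture, Hamzaoui, Lu and Toharia \cite{CHLT} addressed both. They expressed the matrix $W$ diagonalizing a hermitian $3\times3$ matrix through its entries and eigenvalues. They then imposed $(W_u)_{13}=(W_d)_{13}=0$, one case of their two-angle ansatz. Random scans showed that a single phase difference between the two mass matrices then sets the typical size of $|V_{tb}|$.

Their formula for $W$ is an instance of the adjugate identity, which holds for any number $N$ of families and has since been surveyed and widely applied \cite{DPTZ,AP}. Each version of it gives $0/0$ on some matrices, so several versions are needed. Relative phases between diagonalizing matrices with a vanishing corner entry have been related algebraically to the CP phase \cite{Antusch,Yang}. Probability laws for the mixing angles are known in anarchy and related schemes \cite{Anarchy,Measures}, with the phases averaged over. To our knowledge, the law at a fixed phase difference has been known only through the scans of Ref.~\cite{CHLT}.

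We will first find the smallest possible number of parametrizations of $W$. We then turn to our main result, which replaces the scans by an exact law and an optimal bound, valid for all mixing observables and without the ansatz. Finally we apply it to the two-angle ansatz, where the phase has the largest possible effect, and to complete anarchy. The proofs are given in the appendices, and all numbers quoted are evaluations of closed formulae.

\section{Mixing matrix parametrization}

Let $H$ be hermitian with eigenvalues $\lambda_1\le\dots\le\lambda_N$ and orthonormal eigenvectors $w_i$. Put $D_i=\prod_{k\ne i}(\lambda_i-\lambda_k)$ and $n=N(N-1)/2$. The adjugate identity \cite{DPTZ} reads $\adj(\lambda_i-H)=D_i\,w_iw_i^\dagger$. For distinct eigenvalues, a reference vector $v$ therefore gives the columns of $W$ as
\begin{equation}
W_{\cdot\, i}=\frac{\adj(\lambda_i-H)\,v}{\sqrt{D_i\;v^\dagger\adj(\lambda_i-H)\,v}}\ ,
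\label{W}
\end{equation}
provided that $v$ is orthogonal to none of the $w_i$.

The formulae of Ref.~\cite{CHLT} use a coordinate vector $e_{\sigma(i)}$ for the column $i$. That recipe needs exactly $N!$ choices of $\sigma$ to cover all matrices with distinct eigenvalues. Indeed, each ordering of the entries of a diagonal matrix requires its own permutation, and the permutations suffice because some term of $\det W$ is nonzero.

More generally, call a \emph{parametrization} any continuous map $H\mapsto W\in U(N)$, defined on any set of hermitian matrices, such that $W^\dagger HW={\rm diag}(\lambda_1,\dots,\lambda_N)$. We count formulae for the whole matrix $W$.

\result{1} {\it (a) At least $n+1$ parametrizations are needed to cover the matrices with one given set of distinct eigenvalues.

(b) For almost every choice of $n+1$ vectors $v\in\mathbb C^N$, Eq.~(\ref{W}) covers all matrices with distinct eigenvalues. For $N=3$ one can take the four vectors}
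\begin{equation}
v=(1,\pm2,\pm3)^T .
\label{four}
\end{equation}
{\it (c) There are $n+1$ parametrizations which cover all hermitian matrices, including those with repeated eigenvalues.}
\medskip

The count thus drops from 6 to 4 for three families and from 720 to 16 for six, and it cannot be lowered further. Part (a) applies the cup-length method of Schwarz and Smale \cite{Schwarz} to the known cohomology of matrices with distinct eigenvalues \cite{Borel}. Parts (b) and (c) show that neither the simplicity of Eq.~(\ref{W}) nor the presence of degeneracies costs an extra formula (see Appendix A).

\section{Flavor beyond the two-angle ansatz}

A statistical statement needs an ensemble. We take $N\ge3$ and let $H_u$ and $H_d$ be independent random hermitian matrices. Our one substantial assumption is \emph{isotropy}: the law of each matrix is invariant under $H\to UHU^\dagger$, where $U\in U(2)$ acts on families 2 and 3. Any other pair of families would do as well. We also assume that, with probability one, each matrix has distinct eigenvalues and so does its 2--3 block.

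The masses may be fixed or random. The class contains the flat scan of the ansatz of Ref.~\cite{CHLT}, as we show below, and it contains anarchy. It also contains $H=MM^\dagger$ for Froggatt--Nielsen matrices $M$ with independent standard complex Gaussian coefficients and equal left-handed charges for families 2 and 3.\\

{\bf Notation}\\
We write $V=W_u^\dagger W_d$ and
\begin{equation}
\Delta=\arg(H_d)_{23}-\arg(H_u)_{23}\in[-\pi,\pi],\qquad c=\cos\frac\Delta2,\qquad s=\sin\frac\Delta2 .
\end{equation}
An \emph{observable} is a measurable function of $(H_u,H_d)$ which is unchanged by a common unitary rotation. Examples are the masses, the $|V_{ij}|$ and the Jarlskog invariant.

The symbols $P$ and $\av{\ }$ refer to the ensemble with $\Delta$ free, and $P_\Delta$ and $\av{\ }_\Delta$ to the ensemble conditioned on $\Delta$. By isotropy, conditioning amounts to rephasing family 2 in $H_d$ until $\Delta$ has the desired value. This defines it for every $\Delta$.

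The 2--3 block of each matrix is $h_0+\vec h\cdot\vec\sigma$, with direction $\hat h=\vec h/|\vec h|$. Let $\tilde w_i=(W_{2i},W_{3i})^T$, and define
\begin{equation}
X=\frac{1+\hat h_u\cdot\hat h_d}{2},\qquad
\vec n_i=\tilde w_i^\dagger\,\vec\sigma\,\tilde w_i,\qquad
k_i=\av{\vec n_i\cdot\hat h}.
\label{defs}
\end{equation}
With $\Delta$ free, the two directions are independent and uniform on the sphere, so $X$ is uniform on $[0,1]$.

\subsection{THE GENERAL CASE}

The phase affects the observables only through $X$, and it affects $X$ in the same way in every ensemble.

\result{2} {\it Let $\Phi$ be a bounded observable and let $g(x)$ be its mean at $X=x$ with $\Delta$ free. Then}
\begin{equation}
\av{\Phi}_\Delta=\int_0^1 g(x)f_\Delta(x)\,dx ,
\label{master}
\end{equation}
{\it where, with $\tau_*=\min\{x/c^2,(1-x)/s^2\}$,}
\begin{equation}
f_\Delta(x)=\frac12\int_0^{\tau_*}\!\frac{\tau\,d\tau}{\sqrt{(x-c^2\tau)(x+s^2\tau)(1-x-s^2\tau)(1-x+c^2\tau)}}\ .
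\label{f}
\end{equation}
{\it The density $f_\Delta$ increases strictly for $x<c^2$, decreases strictly for $x>c^2$, and diverges at $x=c^2$.}
\medskip

Geometrically, $X$ and $\Delta$ describe a side and the opposite angle of a random spherical triangle. The statistics of this pair were studied in Ref.~\cite{Finch}, and we do not claim their joint law as new. The new points are that this one law governs all flavor observables, and that it leads to the following bound.

\result{3} {\it Let $\cal E$ be any condition on the observables, and let $p=P({\cal E})$. Then for every $\Delta$}
\begin{equation}
p-\sqrt{p(1-p)}\,\arcsin\sqrt p\ \le\ P_\Delta({\cal E})\ \le\ p+\sqrt{p(1-p)}\,\arccos\sqrt p\ \equiv G(p).
\label{bound}
\end{equation}
{\it Both bounds are attained for every $p$, every $N$ and all distinct masses.}
\medskip

Since $G(p)\le\frac\pi2\sqrt p$, fixing a phase can at best soften a tuning of size $p$ to one of order $\sqrt p$. Subtracting the two bounds shows that changing $\Delta$ changes a probability by at most $\frac\pi2\sqrt{p(1-p)}\le\frac\pi4$.

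For the individual mixing elements we can be more explicit.

\result{4} {\it For all $i$ and $j$,}
\begin{equation}
\av{|V_{ij}|^2}_\Delta=\av{|V_{ij}|^2}+\frac{\pi^2}{32}\,k_i^u\,k_j^d\,\cos\Delta ,\qquad |k_i|\le1 .
\label{cos}
\end{equation}
{\it One has $k_N=1$ if and only if the heaviest eigenvector lies in the 2--3 plane with probability one. The variance explained by the phase satisfies}
\begin{equation}
{\rm Var}\left(\av{|V_{ij}|^2}_\Delta\right)\le\frac{3\pi^4}{512}\,{\rm Var}\left(|V_{ij}|^2\right),
\label{var}
\end{equation}
{\it and the constant $3\pi^4/512\simeq0.571$ is optimal.}
\medskip

For three families, $k_3=1$ is the condition $W_{13}=0$. The ansatz of Ref.~\cite{CHLT} is therefore exactly the condition which maximizes the slope of $\av{|V_{tb}|^2}_\Delta$. Results 2--4 are proved in Appendix B.

\subsection{THE CASE (13-13)}

\subsubsection{\bf The quark sector}

Fix the masses and $\gamma=(H_u)_{11}\in(m_u,m_c)$, and impose $(W_u)_{13}=0$. The 2--3 block then has eigenvalues $m_t$ and $\mu=m_u+m_c-\gamma$. The vector $(H_{21},H_{31})^T$ is orthogonal to $\tilde w_3$, and its length is fixed by ${\rm Tr}\,H_u^2$. These matrices therefore form a single $U(2)$ orbit. If $\vartheta$ is the polar angle of $\hat h_u$, then
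\begin{equation}
(H_u)_{33}=\mu+(m_t-\mu)\,\frac{1-\cos\vartheta}{2}.
\end{equation}
The invariant measure is thus flat in $(H_u)_{33}$ over its allowed range and flat in the two free phases. The same holds for $H_d$. This is the scan of Ref.~\cite{CHLT}, taken with flat distributions.

The top and bottom eigenvectors are the upper eigenvectors of the two blocks. Hence
\begin{equation}
|V_{tb}|^2=X ,
\end{equation}
and Eq.~(\ref{f}) is the exact density of $|V_{tb}|^2$, whatever the masses. Its unique peak lies at
\begin{equation}
|V_{tb}|=\cos(\Delta/2),
\end{equation}
which gives a precise meaning to the generic value of Ref.~\cite{CHLT}. Every quantile decreases with $|\Delta|$, and
\begin{equation}
\av{|V_{tb}|^2}_\Delta=\frac12+\frac{\pi^2}{32}\cos\Delta,\qquad
{\rm Var}_\Delta|V_{tb}|^2=\frac1{36}+\left(\frac19-\frac{\pi^4}{1024}\right)\cos^2\Delta .
\label{moments}
\end{equation}
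The peak has wide tails. The standard deviation lies between $1/6$ and $0.21$, compared with $0.29$ for a free phase.

The value $|V_{tb}|\simeq0.9991$ used in Ref.~\cite{CHLT} corresponds to $\epsilon=1-|V_{tb}|^2\simeq1.8\times10^{-3}$. Setting $\Delta=0$ raises the probability of a mixing at least this small from $0.18\%$ to $G(\epsilon)\simeq6.7\%$. By Result 3, no isotropic ensemble starting from the same probability gains more.

The same argument sorts all 81 two-angle cases $(W_u)_{ki}=(W_d)_{lj}=0$. In the 27 cases with $k=l$, use the plane of the other two families and fix the $(k,k)$ entries. Then $|V_{ij}|^2=X$ if $\lambda_i^u$ and $\lambda_j^d$ are both upper or both lower eigenvalues of their blocks, and $|V_{ij}|^2=1-X$ otherwise. In the 54 cases with $k\ne l$, one has $|V_{ij}|=|(W_u)_{mi}(W_d)_{mj}|$, where $m$ is the remaining row. No rephasing of either matrix affects this element.

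\subsubsection{\bf The lepton sector}

For leptons we use the hermitian squares of the mass matrices, so Majorana phases are not included. With normal ordering $|V_{\tau3}|^2=X$. At the value $\Delta=\pi/2$ favored in Ref.~\cite{CHLT}, the integral (\ref{f}) is elementary in the variable $\tau^2$ and gives
\begin{equation}
f_{\pi/2}(x)=-\ln|2x-1| .
\end{equation}
Maximal mixing is the most likely value. The window $0.45<|V_{\tau3}|^2<0.55$ has probability $(1+\ln10)/10\simeq33\%$. Inverted ordering replaces $X$ by $1-X$ and leaves this law unchanged.

Ref.~\cite{CHLT} reported a weakening of the correlation as the lightest neutrino mass grows. When $(H_\nu)_{33}$ is scanned flatly over its allowed range, there is no such dependence.

\subsection{THE ANARCHIC CASE}

We now remove the ansatz altogether. The masses are fixed and distinct, and $W_u$ and $W_d$ are Haar distributed on $U(N)$. With $\Delta$ free, $V$ is Haar distributed and independent of the masses \cite{Anarchy}. Fixing one phase changes this.

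\result{5} {\it (a) Eq.~(\ref{cos}) holds with $\av{|V_{ij}|^2}=1/N$ and $k_i=2\,\partial F/\partial\lambda_i$, where}
\begin{equation}
F=(-1)^{N+1}\frac{(N-1)!\,(N-2)!}{(2N-2)!}\sum_{i<j}\frac{(\lambda_j-\lambda_i)^{2N-1}}{D_iD_j}\ .
\label{F}
\end{equation}
{\it For $N=3$, with $r=(\lambda_2-\lambda_1)/(\lambda_3-\lambda_1)$,}
\begin{equation}
k_1=-\frac{2-(1-r)^2}{3},\qquad k_2=\frac{2r-1}{3},\qquad k_3=\frac{2-r^2}{3}.
\label{k3}
\end{equation}
{\it (b) For every $q>0$, the moments $\av{|V_{NN}|^q}_\Delta$ and $\av{|V_{11}|^q}_\Delta$ are nonincreasing in $|\Delta|$, while $\av{|V_{1N}|^q}_\Delta$ and $\av{|V_{N1}|^q}_\Delta$ are nondecreasing.}
\medskip

The proof is in Appendix C. In particular,
\begin{equation}
\av{|V_{tb}|^2}_\Delta=\frac13+\frac{\pi^2}{288}\,(2-r_u^2)(2-r_d^2)\cos\Delta .
\end{equation}
For hierarchical masses, $4/9$ of the two-angle slope survives, and at least $1/9$ survives for any masses. This is not enough to account for quark mixing. Under anarchy $P(1-|V_{tb}|^2\le\epsilon)=\epsilon^2$, so Eq.~(\ref{bound}) limits this probability to $\frac\pi2\epsilon\simeq0.28\%$ for every value of the phase.

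\section{Discussion and outlook}

We have found the least number of continuous formulae which diagonalize a hermitian matrix. We have also shown that the correlation between a phase and a mixing angle, observed in Ref.~\cite{CHLT}, requires neither a texture, nor a mass hierarchy, nor three families. It comes from the single density (\ref{f}), and its strength is limited by Eqs.~(\ref{bound}) and (\ref{var}). The two-angle ansatz, first adopted on empirical grounds, saturates both limits.

The bounds also tell a model builder what one phase cannot do. An enhancement beyond $G(p)$ requires fixing further parameters, a preferred direction in the plane of the two families, or a correlation between the two sectors. We have not treated the optimal bound when several phases are fixed at once. We also leave open whether the quantiles of $|V_{tb}|$ are monotonic under anarchy, as its moments are.

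\section*{APPENDIX A: COUNTING PARAMETRIZATIONS}

{\bf Part (a).} Let $\cal O$ be the manifold of matrices with the given distinct eigenvalues, and let $\Pi_i(H)=w_iw_i^\dagger$. We first enlarge the domain $E\subset\cal O$ of a parametrization to an open set, in the spirit of Ref.~\cite{Covers}. All norms are operator norms.

For each $H\in E$ choose $\rho_H>0$ such that
\begin{align*}
\|W(H')-W(H)\|&<1/4 &&\text{for } H'\in E,\ \|H'-H\|<2\rho_H,\\
\|\Pi_i(K)-\Pi_i(H)\|&<1/4 &&\text{for all } i \text{ and } K\in{\cal O},\ \|K-H\|<\rho_H .
\end{align*}
On the union of the balls of radius $\rho_H$, take a subordinate locally finite partition of unity $\chi_H$. Put $y_i(K)=\sum_H\chi_H(K)\,w_i(H)$, where $w_i(H)$ is the $i$-th column of $W(H)$.

Among the centers contributing at $K$, let $H_0$ have the largest radius. All the others lie within $2\rho_{H_0}$ of it, so $\|\Pi_i(K)y_i(K)-w_i(H_0)\|<1/2$. Thus $\Pi_iy_i$ is a continuous nonvanishing eigenvector on an open set containing $E$.

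Let $x_i\in H^2({\cal O})$ be the first Chern class of the $i$-th eigenline bundle. We have shown that every $x_i$ vanishes on an open set ${\cal O}_j$ containing the $j$-th domain. It therefore lifts to $H^2({\cal O},{\cal O}_j)$. If $n$ domains covered $\cal O$, any product of $n$ such classes would lift to $H^{2n}({\cal O},\bigcup_j{\cal O}_j)=0$.

By Borel's theorem \cite{Borel}, $H^*({\cal O})$ is $\mathbb Z[x_1,\dots,x_N]$ modulo the symmetric polynomials of positive degree. The monomials $\prod x_i^{a_i}$ with $a_i\le N-i$ form a basis of this ring \cite{Fulton}. Hence $x_1^{N-1}x_2^{N-2}\cdots x_{N-1}$, a product of $n$ classes, is nonzero. This is a contradiction.

\medskip
{\bf Part (b).} Vectors $v_0,\dots,v_n$ fail only if there are orthogonal lines $\mathbb Cw_1,\dots,\mathbb Cw_N$ and a map $\sigma$ with $v_a\perp w_{\sigma(a)}$ for all $a$. The lines depend on $2n$ real parameters. For each of the finitely many $\sigma$, the lines and vectors together form a manifold of dimension
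\begin{equation}
2n+2(N-1)(n+1)=2N(n+1)-2 .
\end{equation}
Its smooth image in the space $\mathbb C^{N(n+1)}$ of the vectors has measure zero.

Suppose now that the vectors (\ref{four}) fail. Then two of them are orthogonal to the same eigenvector. The other two are not orthogonal to it, since any three of the four are independent. The remaining two eigenvectors are an orthonormal basis of the plane spanned by the first pair. Each vector of the second pair is orthogonal to one of them, so the projections of the second pair on this plane are parallel or orthogonal.

Up to signs and a permutation of the axes, the first pair is $(\pm x,y,z)$ and the second is $(\pm x,-y,z)$, with $\{x^2,y^2,z^2\}=\{1,4,9\}$. The projections have orthonormal coordinates $(\pm x,t)$, where $t=(z^2-y^2)/\sqrt{y^2+z^2}$. Failure requires $t=0$ or $t^2=x^2$. But $(x^2,t^2)$ equals $(1,\frac{25}{13})$, $(4,\frac{32}{5})$ or $(9,\frac95)$.

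\medskip
{\bf Part (c).} We use the following standard facts about flags $F_1\subset\dots\subset F_N=\mathbb C^N$ \cite{Fulton}.
\begin{enumerate}
\item The flag manifold is a disjoint union of Schubert cells, one for each permutation. A cell is parametrized homeomorphically by the $\ell$ free complex entries of a reduced echelon matrix. Here $\ell\in\{0,\dots,n\}$ is the length of the permutation, which we also call the length of the flags in the cell.
\item The closure of a cell adds only cells of smaller length.
\item If some of the $F_i$ are prescribed, exactly one completion to a full flag has minimal length. It lies in the cell of the minimal coset representative.
\end{enumerate}

Call a flag \emph{adapted} to $H$ if it is spanned by the successive columns of some $W$ which diagonalizes $H$ with ordered eigenvalues. This prescribes exactly the $F_i$ with $\lambda_i<\lambda_{i+1}$. By fact 3 there is a unique adapted flag ${\cal F}(H)$ of minimal length. Let $E_\ell$ be the set of matrices for which this length is $\ell$. The sets $E_0,\dots,E_n$ cover all hermitian matrices.

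Let $H_m\to H$ within $E_\ell$. Any limit point of ${\cal F}(H_m)$ is adapted to $H$, because $U(N)$ is compact and the ordered eigenvalues are continuous. By fact 2 it has length at most $\ell$, so it equals ${\cal F}(H)$. Hence $\cal F$ is continuous on $E_\ell$.

By fact 2 again, each cell of length $\ell$ is open and closed in the union of these cells. Gram--Schmidt orthonormalization of the echelon matrix of ${\cal F}(H)$ is therefore a continuous parametrization on $E_\ell$.

\section*{APPENDIX B: THE LAW AT FIXED PHASE}

{\bf Reduction to $X$.} Rotate $H$ measurably within $U(2)$ to a matrix $\bar H$ whose $\hat h$ points along the third axis. By isotropy and the invariance of Haar measure, $H$ has the law of $UT\bar HT^\dagger U^\dagger$. Here $U$ is Haar distributed on $U(2)$, $T$ is a uniform diagonal element of $U(2)$, and $U$, $T$, $\bar H$ are independent. The direction $\hat h$ depends only on $U$.

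Hold $U_u$ and $U_d$ fixed, and average $\Phi$ over $T_u,T_d,\bar H_u,\bar H_d$. Since $\Phi$ is an observable, the result depends only on $Z=U_u^\dagger U_d$. It is unchanged when $Z$ is multiplied on either side by diagonal phases. For a $2\times2$ unitary matrix, this makes it a function $g$ of $|Z_{11}|^2=X$.

Fixing $\Delta$ multiplies $U_d$ on the left by a phase matrix which depends only on $U_u$ and $U_d$. The same function $g$ therefore applies, and $\av\Phi_\Delta=\av{g(X)}_\Delta$.

\medskip
{\bf The density.} The azimuth of $\hat h$ is $-\arg H_{23}$. The polar angles $\vartheta,\vartheta'$ of $\hat h_u,\hat h_d$ are independent of each other and of $\Delta$, each with density $\frac12\sin\vartheta$. Thus
\begin{equation}
X=\tfrac12\left(1+z+\tau\cos\Delta\right),\qquad z=\cos\vartheta\cos\vartheta',\qquad \tau=\sin\vartheta\sin\vartheta' .
\label{X}
\end{equation}
This decreases with $|\Delta|$ point by point, so its quantiles do too. The averages $\av z=\av{z\tau}=0$, $\av{z^2}=1/9$, $\av\tau=\pi^2/16$ and $\av{\tau^2}=4/9$ give Eq.~(\ref{moments}).

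We have $z\pm\tau=\cos(\vartheta\mp\vartheta')$. The map $(\vartheta,\vartheta')\mapsto(z,\tau)$ is four to one onto the triangle $\tau>0$, $|z|<1-\tau$, with Jacobian $|\sin(\vartheta+\vartheta')\sin(\vartheta-\vartheta')|$. The joint density is therefore
\begin{equation}
\varrho(z,\tau)=\frac{\tau}{\sqrt{[(1-\tau)^2-z^2]\,[(1+\tau)^2-z^2]}}\ .
\label{rho}
\end{equation}
Eliminating $z$ by Eq.~(\ref{X}) gives Eq.~(\ref{f}).

For $x<c^2$, the substitution $\tau=xy$ yields
\begin{equation}
f_\Delta(x)=\frac12\int_0^{1/c^2}\!\frac{x\,y\,dy}{\sqrt{(1-c^2y)(1+s^2y)\,[1-x(1+s^2y)]\,[1-x(1-c^2y)]}}\ .
\end{equation}
The integrand increases strictly with $x$. As $x\to c^2$, the first square bracket tends to $s^2(1-c^2y)$, and the integral diverges by monotone convergence. The symmetry $x\to1-x$, $c^2\leftrightarrow s^2$ of Eq.~(\ref{f}) handles $x>c^2$. This proves Result 2.

\medskip
{\bf The optimal bound.} For the indicator of $\cal E$ we have $0\le g\le1$ and $\int_0^1g=p$. Since $f_\Delta$ has a single peak, there are an interval $I$ of length $p$ and a level $t$ with $f_\Delta\ge t$ on $I$ and $f_\Delta\le t$ elsewhere. Integrating $(g-1_I)(f_\Delta-t)\le0$ gives
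\begin{equation}
P_\Delta({\cal E})\le P_\Delta(X\in I).
\end{equation}

At fixed $\tau$, the condition $X\in I$ confines $z$ to an interval of length at most $2p$ inside $|z|<1-\tau$. The density (\ref{rho}) is even in $z$ and increases with $|z|$. The weight of such an interval therefore does not decrease when it is slid to the nearer end of the range, and the two ends have equal weight. So the weight is at most that of $z\ge1-\tau-2p$. Integrating over $\tau$, we obtain for every $\Delta$
\begin{equation}
P_\Delta(X\in I)\le P(z+\tau\ge1-2p)=P(|\vartheta-\vartheta'|\le\psi),\qquad \sin^2\frac\psi2=p .
\end{equation}
The density of $|\vartheta-\vartheta'|$ at $\psi$ is
\[
\tfrac12\int_0^{\pi-\psi}\sin y\,\sin(y+\psi)\,dy=\tfrac14\left[(\pi-\psi)\cos\psi+\sin\psi\right].
\]
Its integral from $0$ to $\psi$ is $\frac14(\pi-\psi)\sin\psi+\frac12(1-\cos\psi)=G(p)$. This is the upper bound. Applying it to the complement of $\cal E$ gives the lower bound $1-G(1-p)$.

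For any $N$ and any distinct masses, take for each sector the $U(2)$ orbit of a matrix whose heaviest eigenvector lies in the 2--3 plane. Then $|V_{NN}|^2=X$. At $\Delta=0$, the conditions $|V_{NN}|^2\ge1-p$ and $|V_{NN}|^2\le p$ attain the two bounds. This proves Result 3.

Finally, with $\sqrt p=\sin\theta$, the ratio $G/\sqrt p=\sin\theta+(\frac\pi2-\theta)\cos\theta$ has derivative $-(\frac\pi2-\theta)\sin\theta\le0$. Hence $G\le\frac\pi2\sqrt p$.

\medskip
{\bf The cosine law.} Write $V_{ij}=\tilde w_i^{u\dagger}\tilde w_j^d+R$, where $R$ collects the families outside the plane. Averaging over the overall phase of $T_d$ removes the cross term in $|V_{ij}|^2$. Moreover,
\begin{equation}
|\tilde w_i^{u\dagger}\tilde w_j^d|^2=\tfrac12\left(|\tilde w_i^u|^2|\tilde w_j^d|^2+\vec n_i^{\,u}\cdot\vec n_j^{\,d}\right).
\end{equation}
The lengths $|\tilde w|$ and $|R|$ do not depend on the $U$'s or $T$'s. Averaging over $T$ projects $\vec n_i$ on $\hat h$, and averaging over $\bar H$ then gives $k_i\hat h$. Therefore
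\begin{equation}
g(x)=\av{|V_{ij}|^2}+k_i^uk_j^d\left(x-\tfrac12\right),
\end{equation}
and $\av X_\Delta=\frac12+\frac{\pi^2}{32}\cos\Delta$ gives Eq.~(\ref{cos}).

Since $|\vec n_i|=|\tilde w_i|^2\le1$, we have $|k_i|\le1$, and $k_N=1$ forces $|\tilde w_N|=1$ with probability one. Conversely, if $|\tilde w_N|=1$, then $\tilde w_N$ is the upper eigenvector of the block and $\vec n_N=\hat h$.

The free phase is uniform, so the left side of Eq.~(\ref{var}) equals $\pi^4(k_i^uk_j^d)^2/2048$. On the right side, ${\rm Var}|V_{ij}|^2\ge{\rm Var}\,g(X)=(k_i^uk_j^d)^2/12$, with equality when $|V_{ij}|^2=X$. This proves Result 4.

\section*{APPENDIX C: ANARCHIC MATRICES}

{\bf The slopes.} Define $F=\av{|H_{22}-H_{33}|}$. Note that $H_{22}-H_{33}=\sum_i\lambda_i(\vec n_i)_3$ has the sign of $\hat h_3$. Differentiating under the Haar average and using the projection of Appendix B,
\begin{equation}
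\frac{\partial F}{\partial\lambda_i}=\av{(\vec n_i)_3\,{\rm sgn}\,\hat h_3}=k_i\,\av{|\hat h_3|}=\frac{k_i}{2}.
\end{equation}

We evaluate $F$ with the Harish-Chandra--Itzykson--Zuber formula \cite{HCIZ}; related formulae for the corners of $H$ are given in Ref.~\cite{Olshanski}. It states that
\[
\Big\langle e^{\sum_j t_jH_{jj}}\Big\rangle=\Big(\prod_{m=1}^{N-1}m!\Big)\,\frac{\det(e^{\lambda_it_j})}{\prod_{i<j}(\lambda_j-\lambda_i)(t_j-t_i)}\ .
\]
Send all the $t_j$ except $t_2$ and $t_3$ to zero. The corresponding columns become $1,\lambda_i,\dots,\lambda_i^{N-3}$, up to factorials. Expanding along the two remaining columns leaves Vandermonde minors, and we find
\begin{equation}
\av{e^{t_2H_{22}+t_3H_{33}}}=\frac{(N-1)!\,(N-2)!}{(t_2t_3)^{N-2}(t_2-t_3)}\sum_{i,j}\frac{\lambda_j-\lambda_i}{D_iD_j}\,e^{t_2\lambda_i+t_3\lambda_j}.
\end{equation}
The sign and normalization can be checked at small $t_2,t_3$, using $\sum_i\lambda_i^m/D_i=\delta_{m,N-1}$ for $0\le m\le N-1$.

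Set $t_2=-t_3=t$ and compare powers of $t$. For every polynomial $\varphi$ this gives
\begin{equation}
\av{\varphi^{(2N-3)}(H_{22}-H_{33})}=\frac{(-1)^N}{2}(N-1)!\,(N-2)!\sum_{i,j}\frac{\lambda_j-\lambda_i}{D_iD_j}\,\varphi(\lambda_i-\lambda_j).
\end{equation}
By polynomial approximation it holds for all $\varphi\in C^{2N-3}$. The choice $\varphi(x)=x^{2N-3}|x|/(2N-2)!$ yields Eq.~(\ref{F}). For $N=3$ it reduces to
\begin{equation}
F=\frac{\lambda_3-\lambda_1}{3}-\frac{(\lambda_2-\lambda_1)(\lambda_3-\lambda_2)}{6(\lambda_3-\lambda_1)},
\end{equation}
whose derivatives give Eq.~(\ref{k3}).

\medskip
{\bf Monotonicity.} Call a function on the circle \emph{centered} if it is even and nonincreasing on $[0,\pi]$. A convolution of nonnegative centered functions is centered. Indeed, each is a superposition of indicators of symmetric arcs, and the overlap of two arcs does not grow as their centers separate.

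Let $u$ be the heaviest eigenvector of $H$, and put
\begin{equation}
\eta=\arg\frac{H_{23}}{u_2u_3^*}\ .
\end{equation}
This angle is invariant under rephasings. We show below that its density at given $u$ is centered. Assume this for now.

Let $(u,\eta)$ and $(u',\eta')$ belong to $H_u$ and $H_d$, and condition on all the $|u_k|$ and $|u'_k|$. Choose the overall phase of $u'$ at random. By rephasing invariance, the phases $\phi_k=\arg(u_k^*u'_k)$ are independent, uniform and independent of $\eta,\eta'$. Fixing $\Delta$ sets $\phi_2=\phi_3+\Delta+\eta-\eta'$ and leaves the others unchanged. Hence
\begin{equation}
|V_{NN}|=\left|R+S(\Delta+\eta-\eta')\,e^{i\chi}\right|,\qquad
S(\theta)=\big|\,|u_2u'_2|\,e^{i\theta}+|u_3u'_3|\,\big| ,
\end{equation}
where $R=|\sum_{k\ne2,3}u_k^*u'_k|$, the angle $\chi$ is uniform, and $R,\chi,\eta,\eta'$ are independent.

The function $|\zeta|^q$ is subharmonic, so its mean over a circle about $R$ is nondecreasing in the radius $S$. Since $S(\theta)$ is centered, the average over $\chi$ and $R$ is a centered function of $\Delta+\eta-\eta'$. Convolving with the densities of $\eta$ and $\eta'$, and then averaging over the moduli, proves the claim for $V_{NN}$.

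The replacement $H\to-H$ reverses the order of the eigenvalues and shifts $\arg H_{23}$ by $\pi$. Applying it to one or both sectors gives the other three claims. It remains to show that the density of $\eta$ is centered.

\medskip
{\bf The angle $\eta$ for $N\ge4$.} Rephase so that all $u_k>0$. Let $\bar u=(u_k)_{k\ne3}$ and $y=(H_{k3})_{k\ne3}$. The eigenvalue equation gives $y^\dagger\bar u=(\lambda_N-H_{33})u_3>0$. Thus $y=\alpha\bar u+\xi$, with $\alpha>0$ and $\xi\perp\bar u$. With probability one $\xi\ne0$, since otherwise $e_3$ would be a combination of two eigenvectors.

The law of $H$ at given $u$ is invariant under the unitary maps fixing $u$ and $e_3$. At given $\alpha$ and $|\xi|$, the direction of $\xi$ is therefore uniform in a complex space of dimension $N-2\ge2$. A coordinate $\zeta$ of such a unit vector has density proportional to $(1-|\zeta|^2)^{N-4}$ on the unit disc.

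It follows that $H_{23}=\alpha u_2+\xi_2$ has density $\nu(|H_{23}-\alpha u_2|)$, with $\nu$ nonincreasing. Its angular density $\int_0^\infty\nu(|\rho e^{i\eta}-\alpha u_2|)\,\rho\,d\rho$ is centered, and remains so after averaging over $\alpha$ and $|\xi|$.

\medskip
{\bf The angle $\eta$ for $N=3$.} Again take all $u_k>0$. On the plane $u^\perp$, in a real orthonormal basis, $H$ equals $\bar\lambda+\delta\,\vec m\cdot\vec\sigma$. Here $\bar\lambda=(\lambda_1+\lambda_2)/2$, $\delta=(\lambda_2-\lambda_1)/2$, and $\vec m$ is uniform on the unit sphere.

The projections of $e_2$ and $e_3$ on this plane are real. The product of their squared lengths is $u_1^2+u_2^2u_3^2$, and their determinant is $\pm u_1$. After an orthogonal change of $\vec m$ we therefore have $H_{23}=\omega+Am_1+iBm_2$, with
\begin{equation}
\omega=(\lambda_3-\bar\lambda)u_2u_3,\qquad A=\delta\sqrt{u_1^2+u_2^2u_3^2},\qquad B=\delta u_1 .
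\end{equation}
Since $\lambda_3-\bar\lambda>\delta$,
\begin{equation}
0<A^2-B^2<\omega^2 .
\label{focus}
\end{equation}
The density of $(m_1,m_2)$ is proportional to $(1-m_1^2-m_2^2)^{-1/2}$. That of $\eta$ is thus proportional to
\begin{equation}
Q(\eta)=\int\frac{\rho\,d\rho}{\sqrt{K+2\rho\,\omega\cos\eta/A^2-L\rho^2}},\qquad
K=1-\frac{\omega^2}{A^2},\qquad L=\frac{\cos^2\eta}{A^2}+\frac{\sin^2\eta}{B^2},
\end{equation}
where the integral runs over those $\rho>0$ for which the radicand is positive. The function $Q$ is even, and $L$ increases on $[0,\pi/2]$.

If $K\le0$, then $Q=\pi\omega\cos\eta/(A^2L^{3/2})$ on the symmetric arc where $\cos\eta>0$ and $\omega^2\cos^2\eta+A^4KL>0$. It vanishes elsewhere, so it is centered.

If $K>0$, put $t=\omega\cos\eta/(A^2\sqrt{KL})$, which decreases on $[0,\pi]$. Then
\[
\frac1L=B^2(1+\kappa t^2),\qquad \kappa=\frac{A^2-\omega^2}{B^2}\,\frac{A^2-B^2}{\omega^2},
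\]
and $0<\kappa<1$ by Eq.~(\ref{focus}). Integration gives
\begin{equation}
Q=B^2\sqrt K\,(1+\kappa t^2)\left[1+t\left(\frac\pi2+\arctan t\right)\right].
\end{equation}
This increases with $t$ for $t\ge0$. For $t<0$ it can be written as
\begin{equation}
Q=B^2\sqrt K\int_0^1\frac{y^2\,(1+\kappa t^2)}{y^2+t^2}\,dy ,
\end{equation}
whose integrand decreases with $t^2$ because $\kappa y^2<1$. So $Q$ increases with $t$ everywhere and is centered. This completes the proof of Result 5.

\end{document}
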